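\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\e}{\epsilon}
\newcommand{\be}{{\bm\epsilon}}
\newcommand{\ue}{{\underline{\bm\epsilon}}}
\newcommand{\ove}{{\overline{\bm\epsilon}}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bk}{{\bf k}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rU}{\mathring{\mathcal{U}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
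\newcommand{\cF}{\mathcal{F}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}
\title[Super duality for $q$-oscillator representations]
{Super duality for $q$-oscillator representations of quantum affine orthosymplectic superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum affine spin-oscillator correspondence of Kwon, Lee and Okado in type $XB$ ($X=B,D$) is a monoidal equivalence at infinite rank, and we find the exact range in which it holds at finite rank.
The $q$-oscillator representations of level $\ell$ of $U_q(D^{(2)}_{p+1})$ or $U_q(A^{(2)\dagger}_{2p})$ are equivalent, by truncation, to their super analogues if and only if $\ell<2p$.
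In that case both categories are the inverse limit of categories of finite-dimensional representations of type $D^{(2)}_{n+1}$ or $B^{(1)}_n$, and their irreducible objects are exactly those given by the fusion construction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
\emph{Super duality} \cite{CL,CLW} compares two parabolic BGG categories by placing a category of modules over a Lie superalgebra above both of them.
Two truncation functors lead down from it, and they become equivalences as the rank tends to infinity.
Kwon and Lee \cite{KL20} proved a statement of this kind for quantum affine algebras of type $A$, by means of quantum affine Schur--Weyl duality.

In the orthosymplectic types, the categories and the functors were constructed by Kwon, Lee and Okado \cite{KLO24,KLO26}.
The setting of \cite{KLO26} is a quantum affine superalgebra $\U_\be$ of type $XB$ attached to an alternating sequence $\be$, together with two ordinary quantum affine algebras attached to its subsequences $\ue=(0^p)$ and $\ove=(1^m)$:
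\[
\begin{array}{c|c|c|c|c}
X & \be & p & \U_\ue & \U_\ove\\ \hline
B & (0,1,0,\dots,1,0) & m+1 & U_q(D^{(2)}_{p+1}) & U_{-q^{-1}}(D^{(2)}_{m+1})\\
D & (1,0,\dots,1,0) & m & U_q(A^{(2)\dagger}_{2p}) & U_{-q^{-1}}(B^{(1)}_{m})
\end{array}
\]
Each of the three algebras has a monoidal category $\hO_\e=\bigoplus_{\ell\ge0}\hO^\ell_\e$ of $q$-oscillator representations, graded by the level $\ell$, and there are exact monoidal functors
\begin{equation}\label{eq:triangle}
\xymatrixcolsep{3pc}\xymatrixrowsep{0.3pc}\xymatrix{
 & \hO_\be \ar_{\tr_\ue}[dl]\ar^{\tr_\ove}[dr] & \\
\hO_\ue & & \hO_\ove .}
\end{equation}
The modules on the right are finite-dimensional, and those on the left are in general not.

The main theorem of \cite{KLO26} (Theorem 6.11 there) concerns a family of modules $\W_\e(\bm l,\bm c)$ obtained by fusion from fundamental modules $\W_{l,\e}(x)$.
It says that each of them is irreducible or zero, and that the functors in \eqref{eq:triangle} match them.
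It does not say whether they are non-zero, whether there are other irreducible objects, or how morphisms and extensions compare.
The duality itself is left open in the introduction of \cite{KLO26}.

\subsection{}
We prove this duality and determine its range. Throughout, $X=B$ or $D$, and $m\ge3$.

\begin{thm}\label{thm:main}
There is an abelian monoidal category $\sB=\bigoplus_{\ell\ge0}\sB^\ell$ depending only on $X$, together with exact monoidal functors $\cF_\e:\sB\to\hO_\e$ commuting with truncation, such that the following hold.
\begin{itemize}
\item[(1)] For every $\ell$, the functors $\cF_{(1^n)}$ induce an equivalence $\sB^\ell\simeq\varprojlim_n\hO^\ell_{(1^n)}$.
\item[(2)] If $\ell<2p$, then $\cF_\be$ and $\tr_\ue$ are equivalences $\sB^\ell\simeq\hO^\ell_\be\simeq\hO^\ell_\ue$.
\item[(3)] If $\ell\ge2p$, then $\hO^\ell_\ue$ has an irreducible object that is not the truncation of any object of $\hO^\ell_\be$.
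\end{itemize}
\end{thm}

Thus $\tr_\ue$ is an equivalence in level $\ell$ exactly when $\ell<2p$.
Letting $m\to\infty$ level by level, the three corners of \eqref{eq:triangle} become the same monoidal category.
On the right the limit cannot be dispensed with, because $\tr_\ove$ kills $\W_{m+1,\be}(x)$.

\begin{thm}\label{thm:main2}
Let $\e=\be$ or $\ue$, and let $\ell<2p$.
Every $\W_\e(\bm l,\bm c)$ of level $\ell$ is non-zero, and every irreducible object of $\hO^\ell_\e$ is of this form.
Two of them are isomorphic if and only if their factors $\W_{l_i,\e}(c_i)$ agree up to order and isomorphism.
\end{thm}

By Theorem~\ref{thm:main}(3), the fusion construction misses irreducible objects of $\hO^\ell_\ue$ for every $\ell\ge2p$.
We do not classify these additional objects, and we do not treat the types considered in \cite{KLO24}.

\subsection{}
The proof has three steps.

\subsubsection*{Step 1.}
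We remove both end nodes of the Dynkin diagram.
A $q$-oscillator representation is polynomial over the remaining subalgebra of type $A$, so it comes from a sequence of modules over finite Hecke algebras.
The generators $e_0,f_0,e_n,f_n$ are components of four morphisms between such sequences, and the defining relations become identities in which $\e$ does not appear.
These identities define $\sB$.

\subsubsection*{Step 2.}
A module of rank $p$ sees only the partitions with at most $p$ rows, whereas partitions with $\ell$ rows occur in level $\ell$.
To reach the bound $\ell<2p$ we use that the highest weights involve at most $\ell/2$ rows.
We lift $e_0$ and $f_0$ on highest weight spaces, extend them, and check the relations on matrix coefficients between highest weight vectors.

\subsubsection*{Step 3.}
We classify the simple objects of $\sB$ using the finite-dimensional theory.
For $\ell\ge2p$ we construct a module whose highest loop weight has more poles than a truncation can have.
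\smallskip

The comparison of different $\e$ through Hecke algebras and inverse limits follows the type $A$ model of \cite{KL20}; see also \cite{EA}.
For Lie algebras of finite type, Sam and Snowden \cite{SS} relate spinor and oscillator representations by transposing polynomial functors, and Step 1 is in the same spirit.
The description of the quantum superalgebra of finite type $B$ by creation and annihilation operators is due to Palev \cite{Pa}, and its cubic relation was expressed by an idempotent of the Hecke algebra by Loday and Popov \cite{LP}.
The modules in Step 3 are suggested by the analytic continuation of Kirillov--Reshetikhin modules in \cite{MY}.

\subsection*{Organization}
Section~\ref{sec:tensor} fixes notation and describes the outer generators as tensor operators.
Section~\ref{sec:B} constructs $\sB$ and proves Theorem~\ref{thm:main}(1).
Theorem~\ref{thm:main}(2), Theorem~\ref{thm:main2} and Theorem~\ref{thm:main}(3) are proved in Sections~\ref{sec:stable}, \ref{sec:irr} and \ref{sec:sharp}, respectively.

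\section{Quantum affine superalgebras and tensor operators}\label{sec:tensor}

\subsection{Generalized quantum groups $\U_\e$}
We use the following notation:
\begin{itemize}
\item[$\bullet$] $\bk$: the algebraic closure of $\mathbb{C}(q^{1/2})$, $\bv=\sqrt{-1}\,q^{-1/2}$, $\xi=q-q^{-1}$, $[2]=q+q^{-1}$,
\item[$\bullet$] $r=1$ if $X=B$, and $r=2$ if $X=D$,
\item[$\bullet$] $\e=(\e_1,\dots,\e_n)$: either $\be$, or a \emph{homogeneous} sequence $(0^n)$, $(1^n)$ with $n\ge3$,
\item[$\bullet$] $q_a=q$ if $\e_a=0$, and $q_a=-q^{-1}$ if $\e_a=1$, so that $q_a-q_a^{-1}=\xi$,
\item[$\bullet$] $\bq$: the symmetric bicharacter on $\mathbb{Z}\La\oplus\bigoplus_a\mathbb{Z}\de_a$ with $\bq(\de_a,\de_b)=q_a^{\de_{ab}}$, $\bq(\La,\de_a)=\bv^{-1}$, $\bq(\La,\La)=1$; also $(\de_a|\de_b)=(-1)^{\e_a}\de_{ab}$,
\item[$\bullet$] $\alpha_i=\de_{i+1}-\de_i$ for $0<i<n$, and $\alpha_n=-\de_n$,
\item[$\bullet$] $\alpha_0=\de_1$ if $X=B$; for $X=D$, $\alpha_0=\de_1+\de_2$ if $\e_1=1$ and $\alpha_0=2\de_1$ if $\e_1=0$.
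\end{itemize}

The Hopf algebra $\U_\e$ has generators $e_i,f_i$ ($0\le i\le n$) and $k_\mu$.
The $k_\mu$ are group-like and multiplicative in $\mu$, and with $k_i=k_{\alpha_i}$ we have
\begin{gather}
k_\mu e_ik_\mu^{-1}=\bq(\mu,\alpha_i)e_i,\quad k_\mu f_ik_\mu^{-1}=\bq(\mu,\alpha_i)^{-1}f_i,\quad [e_i,f_j]=\de_{ij}\xi^{-1}(k_i-k_i^{-1}),\notag\\
\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i.\label{eq:coprod}
\end{gather}
Here $f_0$ and $f_n$ have been rescaled so that all nodes have the same denominator.
Put $\ad_i\,x=e_ix-\bq(\alpha_i,\beta)^{-1}xe_i$ for $x$ of weight $\beta$.
For homogeneous $\e$, the remaining relations are the usual Serre relations $\ad_i^{1-a_{ij}}e_j=0$.
For $\e=\be$ they are
\begin{gather*}
e_i^2=0\ \text{ if }(\alpha_i|\alpha_i)=0,\qquad [e_i,e_j]=0\ \text{ if }i\ne j,\ (\alpha_i|\alpha_j)=0,\\
\ad_i\,\ad_{i+1}\,\ad_i\,e_{i-1}=0\ \ (r\le i<n),\qquad \ad_n^3\,e_{n-1}=0,\\
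(X=B)\ \ \ad_0^3\,e_1=0,\qquad
(X=D)\ \ \ad_2\,\ad_3\,\ad_2\,e_0=(\ad_2\,\ad_1-[2]\,\ad_1\,\ad_2)\,e_0=0.
\end{gather*}
The $f_i$ satisfy the same relations.
When expanded, these are the relations of \cite[Section 2.1]{KLO26}; for $X=D$ we read the quartic relation there for $i\ge2$, as in \cite{KLO24}.
Given the first line, the quartic relation is symmetric in $i-1$ and $i+1$.

All modules are weight modules, with $k_\mu$ acting on the $\nu$-weight space by $\bq(\nu,\mu)$.
The weight $\ell\La+\sum m_a\de_a$ has \emph{level} $\ell$ and \emph{degree} $\sum m_a$, and it is \emph{polynomial} if all $m_a\ge0$.
We always work in a specified level.
Let $\rU_\e$ be the subalgebra obtained by omitting $e_0,f_0$.
Let $\cL=\cL_\e$ be the quantum group of type $A$ generated by $e_i,f_i$ ($0<i<n$) and $K_a^{\pm1}$, where $K_a$ acts by $q_a^{m_a}$.
A $\U_\e$-module of level $\ell$ is an $\cL$-module through $k_{\de_a}=\bv^{-\ell}K_a$.

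We use two symmetries.
\begin{itemize}
\item[$\bullet$] \emph{Duality} is the graded dual twisted by the anti-automorphism $e_i\leftrightarrow f_i$, $k_\mu\mapsto k_\mu^{-1}$, which is semilinear for an automorphism of $\bk$ with $\bv\mapsto\bv^{-1}$. It preserves weights, and reverses arrows and tensor products.
\item[$\bullet$] \emph{Reflection} is the isomorphism $e_i\leftrightarrow f_{n-i}$, $K_a\mapsto K_{n+1-a}$ from $\cL_\e$ to the algebra of the reversed sequence. It reverses tensor products.
\end{itemize}

\subsection{Polynomial representations and the category $\hO_\e$}
Let $V=\bigoplus_{a=1}^n\bk v_a$ be the natural $\cL$-module, with $e_iv_i=v_{i+1}$ and $f_iv_{i+1}=v_i$.
It has the braiding
\[
c(v_a\ot v_b)=\begin{cases}v_b\ot v_a&(a<b),\\ q_a\,v_a\ot v_a&(a=b),\\ v_b\ot v_a+\xi\,v_a\ot v_b&(a>b),\end{cases}
\qquad (c-q)(c+q^{-1})=0 .
\]
Hence the Hecke algebra $H_d$ acts on $V^{\ot d}$, with generators $c_1,\dots,c_{d-1}$.

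Let $\sH$ be the category of sequences $\mathsf M=(\mathsf M_d)_{d\ge0}$ of finite-dimensional $H_d$-modules.
It is semisimple, and braided monoidal under induction.
Its simple objects $\mathsf S^\la$ are indexed by partitions, with $c_i=q$ on $\mathsf S^{(d)}$.
Put $\bS_\e(\mathsf M)=\bigoplus_dV^{\ot d}\ot_{H_d}\mathsf M_d$.
We use Schur--Weyl duality in the following form \cite{Ji,BKK,KY}.
If $\e$ has $n_0$ zeros and $n_1$ ones, then $V(\la)=\bS_\e(\mathsf S^\la)$ is non-zero exactly for the \emph{hook} partitions, those with $\la_{n_0+1}\le n_1$.
These $V(\la)$ are irreducible and pairwise non-isomorphic.

Let $\Pol_\e$ be the category of direct sums of the $V(\la)$ with finite multiplicities.
Then $\bS_\e:\sH\to\Pol_\e$ is a full, essentially surjective braided monoidal functor.
It is bijective on a space of morphisms whenever the source or the target has only hook constituents.
We say that an object has \emph{at most $t$ rows} if all its constituents do.

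For $P,Q\in\Pol_\e$ and $x\in P_\mu$, $y\in Q_\nu$, the formula for $c$ gives
\begin{equation}\label{eq:triang}
\begin{split}
c_{P,Q}(x\ot y)&\in\bq(\mu,\nu)\,y\ot x+\textstyle\sum_{\nu'>\nu}Q_{\nu'}\ot P,\\
c_{Q,P}^{-1}(x\ot y)&\in\bq(\mu,\nu)^{-1}y\ot x+\textstyle\sum_{\nu'<\nu}Q_{\nu'}\ot P,
\end{split}
\end{equation}
where the order is defined by $\alpha_1,\dots,\alpha_{n-1}$.

Let $\mathcal P(\ell)$ be the set of partitions with at most $\ell/2$ rows.
For a hook partition $\la\in\mathcal P(\ell)$, let $\V^\la_\e$ be the irreducible highest weight $\rU_\e$-module of level $\ell$ whose component of lowest degree is $V(\la)$.
Let $\cO^\ell_\e$ be the category of direct sums of these modules with finite multiplicities.
Following \cite{KLO26}, $\hO^\ell_\e$ is the category of $\U_\e$-modules whose restriction to $\rU_\e$ lies in $\cO^\ell_\e$.

\subsection{Tensor operators}
Put $Y=V(r)$ and $Y^-=V(r-1)$, the modules attached to one-row partitions.
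Let $\iota:Y\to Y^-\ot V$ and $\varpi:V\ot Y^-\to Y$ be the inclusion and the projection.
All of these come from $\sH$, and we use the same letters there.
The lowest weight of $Y$ is $\alpha_0$.
As its lowest weight vector $y_0$ we take $v_1$, $v_1\ot v_2+qv_2\ot v_1$ or $v_1\ot v_1$, in the three cases listed in the definition of $\alpha_0$.

If $y$ spans a weight space, $y^*$ denotes the dual weight functional.
A \emph{highest weight functional} on a module $P$ is a weight functional that kills $\sum_if_iP$.

\begin{lem}\label{lem:extreme}
Let $T:P\ot Q\to Q'\ot P'$ be a homomorphism of $\cL$-modules or of $\rU_\e$-modules.
\begin{itemize}
\item[(1)] Let $Q,Q'$ be finite-dimensional and irreducible, with lowest weight vectors $y,y'$. Then $T=0$ if and only if $(y'^*\ot1)T(\,\cdot\ot y)=0$.
\item[(2)] Let $P,P'$ be direct sums of irreducible highest weight modules. Then $T=0$ if and only if $(1\ot u^*)T(u\ot\cdot\,)=0$ for all highest weight vectors $u$ and highest weight functionals $u^*$.
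\item[(3)] An $\cL$-linear map $V\ot M\ot Y\to M$ is zero if and only if it kills $v_n\ot M\ot y_0$. The dual statement holds for maps $M\to Y\ot M\ot V$.
\end{itemize}
\end{lem}
\pf
(1) By \eqref{eq:coprod}, $P\ot y$ generates $P\ot Q$ under the $e_i$, and $y'^*\ot1$ commutes with the $e_i$.
So the condition implies $(y'^*\ot1)T=0$.
Again by \eqref{eq:coprod}, the kernel of $y'^*\ot1$ contains no non-zero subspace stable under the $f_i$.
Hence $T=0$.
The proof of (2) is the same, with $e_i$ and $f_i$ exchanged.
In (3), the restriction of the map to $V\ot M\ot y_0$ commutes with the $f_i$, and $v_n\ot M$ generates $V\ot M$ under the $f_i$. Now apply (1).
\qed\smallskip

We call the operators appearing in this lemma \emph{extreme components}.

\begin{lem}\label{lem:tensor}
Let $M$ be an $\cL$-module, and let $e_0$ be an operator of weight $\alpha_0$ on $M$.
Then $e_0$ satisfies those defining relations of $\U_\e$ that are linear in $e_0$ and otherwise involve only $\cL$ if and only if it is the extreme component of an $\cL$-linear map $A:M\ot Y\to M$.
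The same holds for $f_0,e_n,f_n$, with
\begin{equation}\label{eq:gens}
\begin{aligned}
e_0&=A(\,\cdot\ot y_0),& A&:M\ot Y\to M,&\qquad f_0&=(y_0^*\ot1)B,& B&:M\to Y\ot M,\\
f_n&=F(v_n\ot\cdot\,),& F&:V\ot M\to M,&\qquad e_n&=(1\ot v_n^*)E,& E&:M\to M\ot V.
\end{aligned}
\end{equation}
The maps $A,B,E,F$ are unique.
\end{lem}
\pf
Uniqueness follows from Lemma~\ref{lem:extreme}.
By duality and reflection it suffices to treat $e_0$, provided that for $Y=V$ we allow any alternating sequence.

The operators on $M$ carry the adjoint action
\begin{equation}\label{eq:adjoint}
e_i\cdot x=\ad_i\,x,\qquad f_i\cdot x=[f_i,x]k_i^{-1},
\end{equation}
and $\cL$-linear maps $M\ot Y\to M$ correspond to $\cL$-linear maps from $Y$ to the operators.
So we must show that $Y$ is presented by a lowest weight vector $y$ of weight $\alpha_0$, subject to the Serre relations linear in $e_0$.
For homogeneous $\e$ this is the usual presentation of a finite-dimensional irreducible module.
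Let $\e$ be alternating, and let $Z$ be the module so presented.

Suppose that $Y=V$. The relations are $e_iy=0$ ($i\ge2$) and $e_1e_2e_1y=0$, and they hold in $V$.
Put $z_j=e_{j-1}\cdots e_1y$.
Clearly $e_iz_j=0$ for $i>j$ and for $i=j-1$.
For $i\le j-2$ it suffices to show that $e_ie_{i+1}e_iz_i=0$.
For $i=1$ this is one of the relations.
For $i\ge2$, the quartic relation expresses $e_ie_{i+1}e_ie_{i-1}$ through monomials ending in $e_i$ or $e_{i+1}$, and these kill $z_{i-1}$.
Hence the $z_j$ span $Z$, and $Z\cong V$.

Suppose that $Y=V(2)$ and $\e=(1,0,1,\dots)$. The relations are
\[
e_iy=0\ \ (i\ge3),\qquad e_2e_3e_2y=0,\qquad e_2e_1y=[2]\,e_1e_2y .
\]
They hold for $y_0$: the first two by weights, and the last by direct calculation.
So $Z$ surjects onto $Y$.
Let $\cL'$ and $V'$ belong to $(\e_2,\dots,\e_n)$, and let $Z^j$ be the part of $Z$ with $m_1=j$.
By the previous case $Z^1\cong V'$, and $e_1$ is the extreme component of $\cL'$-linear surjections $Z^j\ot V'\to Z^{j-1}$.
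Thus $Z^0$ is a quotient of $V'(2)\oplus V'(1,1)$ that surjects onto $V'(2)$.
Both summands have the weight $\de_2+\de_3$, which has multiplicity one in $Z^0$ by the last relation.
Hence $Z^0\cong V'(2)$.

The surjection $V'^{\ot3}\to Z^{-1}$ therefore kills $V'(1,1)\ot V'$.
Since $e_1^2=0$, it also kills $V'\ot v_2\ot v_2$, and hence $V'\ot V'(2)$.
These two subspaces span $V'^{\ot3}$, because $H_3$ has no character with $c_1=q$ and $c_2=-q^{-1}$.
So $Z^{-1}=0$ and $\dim Z=\dim Y$.
\qed

\section{Category $\sB$ and truncation functors}\label{sec:B}

\subsection{Relations in the Hecke category}
A \emph{datum} in $\sH$ or in $\Pol_\e$ is an object $M$ with four morphisms $A,B,E,F$ as in \eqref{eq:gens}.
We write $A^{(k)}:M\ot Y^{\ot k}\to M$ for the $k$-fold iterate of $A$, and similarly for $B,E,F$.

On the simple $H_3$-modules, $c_1+c_2$ has the eigenvalues $2q$, $-2q^{-1}$ and $\xi\pm1$.
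Let $\mathsf p_V$ be the projection of $V^{\ot3}$ onto the $(\xi-1)$-eigenspace, which is isomorphic to $V(2,1)$.
If $X=B$, put $k=3$ and $\mathsf p_Y=\mathsf p_V$.
If $X=D$, put $k=2$, and let $\mathsf p_Y$ be the projection of $Y\ot Y=V(4)\oplus V(3,1)\oplus V(2,2)$ onto $V(3,1)$.
Both projections come from $\sH$.
For a given level $\ell$, consider the following conditions on a datum:
\begin{align}
&(1\ot A)(B\ot1)-BA=\xi^{-1}\big(\bv^{-r\ell}c_{M,Y}-\bv^{r\ell}c^{-1}_{Y,M}\big),\tag{R1}\\
&EF-(F\ot1)(1\ot E)=\xi^{-1}\big(\bv^{\ell}c^{-1}_{M,V}-\bv^{-\ell}c_{V,M}\big),\tag{R2}\\
&A(F\ot1)=F(1\ot A),\qquad (B\ot1)E=(1\ot E)B,\tag{R3}\\
&\begin{aligned}
&EA-(A\ot1)(1\ot c_{V,Y})(E\ot1)=(Z\ot1)(1\ot\iota),\\
&BF-(1\ot F)(c_{V,Y}\ot1)(1\ot B)=(\varpi\ot1)(1\ot Z'),
\end{aligned}\tag{R4}\\
&F^{(3)}(\mathsf p_V\ot1)=0,\qquad (1\ot\mathsf p_V)E^{(3)}=0,\tag{R5}\\
&A^{(k)}(1\ot\mathsf p_Y)=0,\qquad (\mathsf p_Y\ot1)B^{(k)}=0.\tag{R6}
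\end{align}
Condition (R4) asks for the existence of morphisms $Z:M\ot Y^-\to M$ and $Z':M\to Y^-\ot M$ satisfying the two equations.

\begin{prop}\label{prop:dict}
Given a datum in $\Pol_\e$, define $e_0,f_0,e_n,f_n$ by \eqref{eq:gens}.
\begin{itemize}
\item[(1)] {\rm(R1)} and {\rm(R2)} are equivalent to $[e_i,f_i]=\xi^{-1}(k_i-k_i^{-1})$ for $i=0$ and $i=n$, respectively. {\rm(R3)} is equivalent to $[e_0,f_n]=[e_n,f_0]=0$.
\item[(2)] {\rm(R4)} implies $[e_0,e_n]=[f_0,f_n]=0$. The converse holds if $\e$ is homogeneous.
\item[(3)] {\rm(R5)} is equivalent to the Serre relations that are non-linear in $e_n$ or $f_n$, and {\rm(R6)} to those that are non-linear in $e_0$ or $f_0$.
\end{itemize}
In particular, a datum satisfying {\rm(R1)--(R6)} is a $\U_\e$-module of level $\ell$.
\end{prop}
\pf
(1) By \eqref{eq:triang}, the listed relations are the extreme components of (R1)--(R3). Apply Lemma~\ref{lem:extreme}.

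(2) Let $T:M\ot Y\to M\ot V$ be the left side of the first equation in (R4).
By \eqref{eq:triang} and $\bq(\de_n,\alpha_0)=1$, we have $(1\ot v_n^*)T(\,\cdot\ot y_0)=[e_n,e_0]$.
The same component of the right side vanishes, because $\iota(y_0)$ does not involve $v_n$.

Conversely, let $\e$ be homogeneous and $[e_0,e_n]=0$.
Regard $T$ as a map $M\ot Y\ot V^*\to M$. It kills $M\ot y_0\ot v_n^*$.
The module $Y\ot V^*$ has two irreducible summands.
One is generated by the lowest weight vector $y_0\ot v_n^*$, and is the kernel of the contraction $Y\ot V^*\to Y^-$.
So $T$ factors through the contraction, which is the first equation in (R4).
The second equation is treated in the same way.

(3) Duality and reflection preserve $c_1+c_2-\xi$, so it is enough to consider $e_0$.
Let $Y=V$. The component of $A$ at $v_2$ is $e_1e_0-q_1e_0e_1$, and therefore
\[
\ad_0^3e_1=-q_1^{-1}A^{(3)}(\,\cdot\ot w),\quad
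w=v_2\ot v_1\ot v_1-(1+q_1)\,v_1\ot v_2\ot v_1+q_1\,v_1\ot v_1\ot v_2 .
\]
The formula for $c$ and $q_1-q_1^{-1}=\xi$ give $(c_1+c_2)w=(\xi-1)w$.

Let $Y=V(2)$. For $\e=\be$ the Serre element is $e_0^2=A^{(2)}(\,\cdot\ot w)$ with $w=y_0\ot y_0$.
For homogeneous $\e$, let $j$ be the node adjacent to $0$, and put $t=\bq(\alpha_0,\alpha_j)^{-1}$. Then
\[
\ad_0^2e_j=-t^{-1}A^{(2)}(\,\cdot\ot w),\qquad w=e_jy_0\ot y_0-t\,y_0\ot e_jy_0 .
\]
In each case $w$ is killed by all $f_i$.
Its weight is $2\de_1+2\de_2$, $3\de_1+\de_2$ or $2\de_1+\de_2+\de_3$, for $\e=\be$, $(0^n)$ or $(1^n)$ respectively.
This is the lowest weight of $V(3,1)$, and not that of $V(4)$ or $V(2,2)$.

Thus $w$ is always a non-zero vector in the irreducible module $\mathrm{Im}\,\mathsf p_Y$.
So $A^{(k)}$ kills $M\ot w$ if and only if it kills $M\ot\mathrm{Im}\,\mathsf p_Y$.

By Lemma~\ref{lem:tensor}, there are no other defining relations to check.
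\qed\smallskip

Let $\sB^\ell$ be the category of data in $\sH$ that have at most $\ell$ rows and satisfy (R1)--(R6).
Its morphisms are those commuting with $A,B,E,F$.
Define $\mathring\sB^\ell$ in the same way, keeping only $E,F$ and (R2), (R5).
By Proposition~\ref{prop:dict}, $\bS_\e$ induces functors from $\sB^\ell$ and $\mathring\sB^\ell$ to $\U_\e$-modules and $\rU_\e$-modules.
We denote both by $\cF_\e$.

\subsection{Truncation and tensor products}\label{subsec:trunc}
Let $\e'$ be a subsequence of $\e$.
Keeping the weight spaces supported on $\e'$ gives an exact braided monoidal functor $\Pol_\e\to\Pol_{\e'}$ that carries $\bS_\e$ to $\bS_{\e'}$.
It sends data to data and preserves (R1)--(R6). We call it truncation.

For $\e=\be$ and $\e'=\ue,\ove$, it agrees with the functor $\tr_{\e'}$ of \cite[Proposition 3.1, Theorem 3.3]{KLO26}.
Indeed, each generator of $\U_{\e'}$ acts there as a multiple of a generator of $\U_\be$, or of a $q$-commutator of two generators.
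On a truncated vector $x$, one term of such a commutator vanishes, since it passes through a non-polynomial weight.
At an inner node the other term is $e_{a+1}e_a$ or $f_af_{a+1}$, which acts on the truncation of $V^{\ot d}$ as the generator of $\cL_{\e'}$.
At the node $0$ it is $e_ie_0x=A(x\ot e_iy_0)$, where $e_ix=0$ and $e_iy_0$ is a lowest weight vector of the truncation of $Y$.
The generators $f_0,e_n,f_n$ are treated in the same way.
So the two actions agree up to non-zero scalars that do not depend on the module.
We absorb these scalars by rescaling the generators of $\U_{\e'}$, which affects none of our statements.

For data $M_1,M_2$ of levels $\ell_1,\ell_2$, define a datum of level $\ell_1+\ell_2$ on $M_1\ot M_2$ by
\begin{equation}\label{eq:tensor}
\begin{aligned}
A&=1\ot A_2+\bv^{r\ell_2}(A_1\ot1)(1\ot c^{-1}_{Y,M_2}),\\
B&=B_1\ot1+\bv^{-r\ell_1}(c_{M_1,Y}\ot1)(1\ot B_2),\\
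E&=1\ot E_2+\bv^{-\ell_2}(1\ot c_{V,M_2})(E_1\ot1),\\
F&=F_1\ot1+\bv^{\ell_1}(1\ot F_2)(c^{-1}_{M_1,V}\ot1).
\end{aligned}
\end{equation}
By \eqref{eq:triang}, the extreme components of these maps are given by \eqref{eq:coprod}.
Hence $\cF_\e$ and truncation preserve tensor products.

\begin{thm}\label{thm:limit}
The functors $\cF_{(1^n)}$ induce equivalences
\[
\sB^\ell\simeq\varprojlim_n\hO^\ell_{(1^n)},\qquad \mathring\sB^\ell\simeq\varprojlim_n\cO^\ell_{(1^n)},
\]
where the limits are taken along truncation.
The category $\sB=\bigoplus_\ell\sB^\ell$ is abelian and monoidal under \eqref{eq:tensor}, and each $\cF_\e$ is exact and monoidal.
\end{thm}
\pf
Let $\e=(1^n)$. A module in $\cO^\ell_\e$ is finite-dimensional with polynomial weights.
Its weights are invariant under $m_a\mapsto\ell-m_a$, so $m_a\le\ell$ and it has at most $\ell$ rows.
Conversely, an object of $\Pol_\e$ with at most $\ell$ rows is finite-dimensional.
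Any $\rU_\e$-module structure of level $\ell$ on it is then semisimple, with dominant highest weights, and dominance at the node $n$ means $\la\in\mathcal P(\ell)$.
By Lemma~\ref{lem:tensor} and Proposition~\ref{prop:dict}, $\hO^\ell_\e$ is therefore the category of data in $\Pol_\e$ that have at most $\ell$ rows and satisfy (R1)--(R6). The same holds for $\cO^\ell_\e$ with (R2), (R5).

Objects, morphisms and the conditions (R1)--(R6) are all given degree by degree, and $\bS_{(1^n)}$ is an equivalence in degrees at most $n$.
This proves the two equivalences.
The last assertion follows because truncation is exact and monoidal.
\qed\smallskip

We record a consequence of the same stability that will be used twice.

\begin{lem}\label{lem:window}
Let $\mathsf M$ be any datum in $\sH$, and let $J\subset\bS_{(1^n)}\mathsf M$ be a subspace stable under all the generators.
There is a subobject $\mathsf J\subset\mathsf M_{\le n}$ with $\bS_{(1^n)}\mathsf J=J_{\le n}$.
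For every $\e$, a generator of $\U_\e$ maps a homogeneous vector of $\bS_\e\mathsf J$ into $\bS_\e\mathsf J$ whenever the resulting degree is at most $n$.
\end{lem}
\pf
By Lemma~\ref{lem:extreme}, $J$ is closed under $A,B,E,F$.
Since $\bS_{(1^n)}$ is an equivalence in degrees at most $n$, the corresponding subobject $\mathsf J$ is closed under them in these degrees. Now apply $\bS_\e$.
\qed

\subsection{The finite type}
The second assertion below recovers \cite[Theorem 5.11]{KLO26}.

\begin{prop}\label{prop:finite}
The category $\mathring\sB^\ell$ consists of the direct sums, with finite multiplicities, of simple objects $\mathsf V^\la$ $(\la\in\mathcal P(\ell))$.
We have $\cF_\e(\mathsf V^\la)=\V^\la_\e$ if $\la$ is a hook partition for $\e$, and $\cF_\e(\mathsf V^\la)=0$ otherwise.
In particular, $\cF_\e$ maps $\sB^\ell$ to $\hO^\ell_\e$.
\end{prop}
\pf
Consider the following property of $(M,E,F)$:
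\begin{itemize}
\item[$(*)$] $M_d=0$ for $d<|\la|$, and $M_{|\la|}$ is $\mathsf S^\la$ or $V(\la)$; for $d\ge|\la|$, the map $F:V\ot M_d\to M_{d+1}$ is surjective and $E:M_{d+1}\to M_d\ot V$ is injective.
\end{itemize}
A $\rU_\e$-module with $(*)$ is irreducible or zero, since each non-zero submodule meets $M_{|\la|}$, and $M_{|\la|}$ generates.
Conversely, $\V^\la_{(1^n)}$ has the property $(*)$, since it is generated by its highest weight vector and has no other singular vector.

The property is preserved by truncation.
Hence the modules $\V^\la_{(1^n)}$, taken to be zero for $n<\la_1$, form a compatible system.
By Theorem~\ref{thm:limit} they define an object $\mathsf V^\la$ with $(*)$, and every object is a direct sum of these.
Finally, $\bS_\e$ preserves $(*)$.
\qed\smallskip

For $M$ in $\mathring\sB^\ell$ or $\cO^\ell_\e$, put $M^{\tp}=\mathrm{Ker}\,E$.
It generates $M$ under $F$ and has at most $\ell/2$ rows.
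Since $Y$ has one row, Pieri's rule gives
\begin{equation}\label{eq:rows}
M^{\tp}\ot Y\ \text{ has at most $n$ rows if }\ \ell<2n .
\end{equation}

\section{The stable range}\label{sec:stable}

\subsection{Full faithfulness}

\begin{lem}\label{lem:rigid}
Let $\ell<2n$. Let $M,M'$ both lie in $\mathring\sB^\ell$, or both lie in $\cO^\ell_\be$ with $p=n$.
Let $D:M\ot Y\to M'$ and $D':M\to Y\ot M'$ be morphisms such that
\[
D(F\ot1)=F(1\ot D),\qquad (D'\ot1)E=(1\ot E)D' .
\]
If $D$ vanishes after passing to $\Pol_{(0^n)}$, then $D=0$. The same holds for $D'$.
\end{lem}
\pf
By \eqref{eq:rows}, $D$ vanishes on $M^{\tp}\ot Y$. Hence it vanishes everywhere, as $M^{\tp}$ generates $M$ under $F$.
If $D'$ vanishes in degree $d$, then it maps $M_{d+1}$ into $Y\ot M'^{\tp}$. So it vanishes in degree $d+1$, again by \eqref{eq:rows}.
\qed

\begin{prop}\label{prop:ff}
Let $\ell<2n$, and let $\e=(0^n)$, or $\e=\be$ with $p=n$. Then $\cF_\e:\sB^\ell\to\hO^\ell_\e$ is fully faithful.
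\end{prop}
\pf
Every $\la\in\mathcal P(\ell)$ is a hook partition, so $\mathring\sB^\ell\simeq\cO^\ell_\e$ by Proposition~\ref{prop:finite}.
A homomorphism $\cF_\e\mathsf M\to\cF_\e\mathsf M'$ thus lifts to a unique morphism $\phi$ in $\mathring\sB^\ell$.
By (R3), Lemma~\ref{lem:rigid} applies to $\phi A-A(\phi\ot1)$ and to $B\phi-(1\ot\phi)B$.
So $\phi$ is a morphism in $\sB^\ell$.
\qed

\subsection{Lifting the action of the node $0$}
Fix $n$ with $\ell<2n$, and fix $N>\max\{n,\ell+1\}$. Put $s=N-n$, and let
\begin{itemize}
\item[$\bullet$] $U=\rU_{(0^N)}$, a quantum group of type $B_N$, acting on operators by \eqref{eq:adjoint},
\item[$\bullet$] $U^\flat$: the copy of $\rU_{(0^n)}$ on the nodes $s<i\le N$,
\item[$\bullet$] $U^\sharp\cong U_q(\mathfrak{gl}_{s+1})$: the algebra generated by $e_i,f_i$ $(i\le s)$ and $K_a^{\pm1}$ $(a\le s+1)$,
\item[$\bullet$] $P^\flat$: the sum of the weight spaces of a $U$-module $P$ with $m_1=\dots=m_s=0$,
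\item[$\bullet$] $\bY$: the finite-dimensional irreducible $U$-module of level $0$ with lowest weight $r\de_1$, so that $Y$ is its component of degree $r$,
\item[$\bullet$] $\bY_n\subset\bY^\flat$: the irreducible $U^\flat$-submodule with lowest weight vector $y_1=v_{s+1}^{\ot r}$.
\end{itemize}
The highest weights in $\cO^\ell_{(0^N)}$ involve only the last $n-1$ coordinates.
Therefore
\begin{equation}\label{eq:inv}
\text{highest weight vectors and functionals in $\cO^\ell_{(0^N)}$ are $U^\sharp$-invariant.}
\end{equation}

The module $\bY$ is the vector representation if $X=B$, and its traceless symmetric square if $X=D$.
From its character we read off two facts.
First, its non-zero weights have multiplicity one, and those of $\bY^\flat$ all occur in $\bY_n$.
Let $\mathrm{pr}:\bY\to\bY_n$ be the weight-preserving $U^\flat$-linear projection.
Second, $\bY=\bY_{\ad}\oplus\bY_\circ$ as a $U^\sharp$-module.
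Here $\bY_{\ad}$ is zero if $X=B$, and is the adjoint representation, generated by the weight space $\bY_{\de_1-\de_2}$, if $X=D$.
The module $\bY_\circ$ is a direct sum of symmetric powers of the natural representation and their duals.

\begin{lem}\label{lem:Y}
We have $\bY=U^\sharp\bY_n+\bY_{\ad}$, and $\mathrm{pr}$ is injective on $\bY_\circ^\flat$.
\end{lem}
\pf
Each summand of $\bY_\circ$ is generated by a vector whose $U^\sharp$-weight is a multiple of $\de_{s+1}$.
So $\bY_\circ^\flat$ generates $\bY_\circ$, and it suffices to show $\bY^\flat\subset\bY_n+\bY_{\ad}$.
This is clear for non-zero weights.
The zero weight space is $\sum_if_i\bY_{\alpha_i}$, where $\bY_{\alpha_i}$ lies in $\bY_n$ for $i>s$ and in $\bY_{\ad}$ for $i\le s$.

The kernel of $\mathrm{pr}$ on $\bY^\flat$ is a $U^\flat$-module concentrated in weight zero, so it is $U^\flat$-invariant.
A vector of weight zero in $\bY_\circ$ is $U^\sharp$-invariant.
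A vector with both properties is killed by every $e_i$, and hence is zero.
\qed\smallskip

In the next two lemmas, $M\in\cO^\ell_{(0^N)}$, and we are given operators $e_0^\flat,f_0^\flat$ that extend the $U^\flat$-action on $M^\flat$ to an action of $\U_{(0^n)}$.

\begin{lem}\label{lem:lift}
There are $U$-linear maps $\bA:M\ot\bY\to M$ and $\bB:M\to\bY\ot M$ such that $\bA(\,\cdot\ot y_1)=e_0^\flat$ and $(y_1^*\ot1)\bB=f_0^\flat$ on $M^\flat$.
\end{lem}
\pf
By duality it suffices to construct $\bA$.
By Lemma~\ref{lem:tensor} and Proposition~\ref{prop:dict}(2), $e_0^\flat$ comes from a map $A^\flat$ in $\Pol_{(0^n)}$ that satisfies (R4).
By \eqref{eq:rows}, the restriction of $A^\flat$ to the top lifts uniquely to an $\cL$-linear map $A_0:M^{\tp}\ot Y\to M$.
For the same reason (R4) lifts, and on the top it reads $EA_0=(Z\ot1)(1\ot\iota)$.
Taking the component at $y_0$ and $v_N^*$, we get
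\begin{equation}\label{eq:eN}
e_NA_0(M^{\tp}\ot y_0)=0 .
\end{equation}

Let $\widetilde M$ be the parabolic Verma module induced from $M^{\tp}$, and let $R$ be the kernel of $\widetilde M\to M$.
The weights of $\widetilde M$ are polynomial, and $\widetilde M=U^-\ot_{\cL^-}M^{\tp}$.
So $A_0(\,\cdot\ot y_0)$ extends to a map $x:\widetilde M\to M$ commuting with $f_1,\dots,f_N$.
Under \eqref{eq:adjoint}, $x$ is a lowest weight vector of weight $r\de_1$.
Hence $\ad_1^{r+1}x$ and $\ad_i\,x$ $(1<i\le N)$ are killed by all $f_j$, that is, they commute with all $f_j$.
They vanish on $M^{\tp}$, by the $\cL$-linearity of $A_0$ and by \eqref{eq:eN}, so they are zero.
Thus $x$ generates a quotient of $\bY$, and we obtain a $U$-linear map $\bA:\widetilde M\ot\bY\to M$ extending $A_0$.

The $U^\flat$-module $\widetilde M^\flat$ is generated by $(M^{\tp})^\flat$ under the $f_i$ with $i>s$.
Both $\bA(\,\cdot\ot y_1)$ and the composite of $\widetilde M^\flat\to M^\flat$ with $e_0^\flat$ commute with these $f_i$, and they agree on $(M^{\tp})^\flat$.
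So they agree on $\widetilde M^\flat$. In particular $\bA(R^\flat\ot y_1)=0$, and hence $\bA(R^\flat\ot\bY_n)=0$.

It remains to prove $\bA(R\ot\bY)=0$.
Let $u^*$ be a highest weight functional on $M$.
By \eqref{eq:inv}, the set of $y\in\bY$ with $u^*\bA(R\ot y)=0$ is a $U^\sharp$-submodule.
It contains $\bY_n$, because for $y\in\bY_n$ only $R^\flat$ can contribute, by weights.
It contains $\bY_{\de_1-\de_2}$, because $m_1\ge0$ on $R$ while $u^*$ is supported on $m_1=0$.
By Lemma~\ref{lem:Y} it is all of $\bY$.
So the submodule $\bA(R\ot\bY)$ is killed by every $u^*$, and is zero.
\qed

\begin{lem}\label{lem:weyl}
The operators $e_0=\bA(\,\cdot\ot y_0)$ and $f_0=(y_0^*\ot1)\bB$ on $M$ satisfy $[e_0,f_0]=\xi^{-1}(k_0-k_0^{-1})$.
\end{lem}
\pf
The quasi $R$-matrix of $U$ \cite[Chapters 4, 32]{Lu} gives two $U$-linear maps $\bm c^\pm:M\ot\bY\to\bY\ot M$ with $(y^*\ot1)\bm c^\pm(\,\cdot\ot y)=k_\beta^{\pm1}$ whenever $y$ spans $\bY_\beta$.
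Put
\[
\rho=(1\ot\bA)(\bB\ot1)-\bB\bA-\xi^{-1}(\bm c^+-\bm c^-).
\]
This map is $U$-linear, and for such $y$
\begin{equation}\label{eq:rho}
(y^*\ot1)\rho(\,\cdot\ot y)=\big[\bA(\,\cdot\ot y),(y^*\ot1)\bB\big]-\xi^{-1}(k_\beta-k_\beta^{-1}).
\end{equation}
So it suffices to prove $\rho=0$.
By Lemma~\ref{lem:extreme}(2), we must show that $\Phi=(1\ot u^*)\rho(u\ot\cdot\,)$ vanishes for all highest weight vectors $u$ and functionals $u^*$.
By \eqref{eq:inv}, $\Phi$ is a $U^\sharp$-linear endomorphism of $\bY$.
Hence it preserves $\bY^\flat$ and $\bY_\circ$, and acts on $\bY_{\ad}$ by a scalar.

If $X=D$, apply \eqref{eq:rho} with $\beta=\de_1-\de_2$ to $u$.
The vectors $\bA(u\ot y)$ and $(y^*\ot1)\bB u$ have non-polynomial weights, so they vanish. Also $k_\beta u=u$.
Thus the scalar is zero. In both types, $\Phi(\bY_{\ad})=0$ and $\Phi(\bY)\subset\bY_\circ$.

The map $(\mathrm{pr}\ot1)\rho:M^\flat\ot\bY_n\to\bY_n\ot M^\flat$ is $U^\flat$-linear.
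By \eqref{eq:rho} with $y=y_1$, its extreme component is the relation between $e_0^\flat$ and $f_0^\flat$.
So it is zero by Lemma~\ref{lem:extreme}(1), and $\mathrm{pr}\,\Phi(\bY_n)=0$.
Since $\Phi(\bY_n)\subset\bY_\circ^\flat$, Lemma~\ref{lem:Y} gives first $\Phi(\bY_n)=0$ and then $\Phi=0$.
\qed

\subsection{The equivalence}

\begin{thm}\label{thm:stable}
The functor $\cF_{(0^n)}:\sB^\ell\to\hO^\ell_{(0^n)}$ is an equivalence if $\ell<2n$.
The functors $\cF_\be$ and $\tr_\ue$ are equivalences in level $\ell$ if $\ell<2p$.
\end{thm}
\pf
By Proposition~\ref{prop:ff}, we need only prove that $\cF_{(0^n)}$ and $\cF_\be$ are essentially surjective.

A module in $\hO^\ell_{(0^n)}$ restricts to $\cF_{(0^n)}\mathsf M$ for some $\mathsf M\in\mathring\sB^\ell$.
So it is $M^\flat$ for $M=\cF_{(0^N)}\mathsf M$.
Let $e_0,f_0$ be the operators on $M$ given by Lemma~\ref{lem:weyl}.
As $\bA$ and $\bB$ are $U$-linear, these operators satisfy all the defining relations of $\U_{(0^N)}$, except possibly the Serre relations that are non-linear in $e_0$ or $f_0$.
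By Proposition~\ref{prop:dict}, the associated datum satisfies (R1)--(R5).
The objects occurring in (R1), (R3) and (R4) have at most $\ell+2\le N$ rows.
So $A$ and $B$ lift to $\mathsf M$, which then satisfies (R1)--(R5).

For any $n'$, the space $\bS_{(1^{n'})}\mathsf M$ is finite-dimensional.
Hence its endomorphisms form a finite-dimensional module under the adjoint action of $e_0,f_0,k_0$.
In this module $e_j$ ($j\ne0$) is a lowest weight vector of weight $a_{0j}$, so $\ad_0^{1-a_{0j}}e_j=0$. The same applies to $f_j$.
By Proposition~\ref{prop:dict}(3), (R6) holds in $\Pol_{(1^{n'})}$ for all $n'$, and therefore in $\sH$.
So $\mathsf M\in\sB^\ell$, and $\cF_{(0^n)}\mathsf M$ is the given module by Lemma~\ref{lem:lift}.

Now let $\ell<2p$ and $M\in\hO^\ell_\be$. It restricts to $\cF_\be\mathsf M$ for some $\mathsf M\in\mathring\sB^\ell$.
By the first part, we can extend $\mathsf M$ to an object of $\sB^\ell$ so that $\cF_\ue\mathsf M=\tr_\ue M$.
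Then $M$ and $\cF_\be\mathsf M$ are two $\U_\be$-module structures on the same $\rU_\be$-module, with the same truncation.
Both come from data satisfying (R3), by Lemma~\ref{lem:tensor} and Proposition~\ref{prop:dict}.
Applying Lemma~\ref{lem:rigid} to the differences of their maps $A$ and $B$, we see that they coincide.
\qed

\section{Irreducible representations}\label{sec:irr}

\subsection{Simple objects of $\sB$}
We recall the following facts on finite-dimensional $\U_{(1^n)}$-modules of type $1$. Let $V_1,\dots,V_t$ be fundamental modules.
\begin{itemize}
\item[(F1)] The module $V_1\ot\cdots\ot V_t$ has a unique composition factor containing its highest weight.
This gives a bijection between multisets of isomorphism classes of fundamental modules and isomorphism classes of irreducible modules.
The $V_i$ can be ordered so that the normalized $R$-matrix $V_i\ot V_j\to V_j\ot V_i$ has no pole for $i<j$ \cite{AK,CP98,Kas}.
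\item[(F2)] The space $\mathrm{Hom}(V_i\ot V_j,V_j\ot V_i)$ is one-dimensional.
The composite $V_1\ot\cdots\ot V_t\to V_t\ot\cdots\ot V_1$ of such maps, one for each $i<j$, has irreducible or zero image \cite{KKKO,KKOP}.
\end{itemize}

We place the fundamental module of the node $n-l$ in level $1$ if $l=0$, and in level $2$ if $0<l<n$.
Its restriction to $\rU_{(1^n)}$ is $\V^\emptyset$ or $\bigoplus_{i\ge0}\V^{(l+ri)}$, respectively.
By comparing highest weights, an irreducible object of $\hO^\ell_{(1^n)}$ is a module as in (F1), tensored with a power of the one-dimensional module $\V^{(n)}$ of level $2$.

By Proposition~\ref{prop:finite}, for $l<n$ the truncation of a fundamental module of rank $n+1$ has the character of a fundamental module of rank $n$, and hence is one.
The spectral shift $(A,B)\mapsto(xA,x^{-1}B)$ commutes with truncation and acts transitively on the fundamental modules of a given node.
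So we can choose a compatible system for each $l\ge0$.
Theorem~\ref{thm:limit} then gives objects $\mathsf W_l(x)\in\sB$ for $x\in\bk^\times$, which are spectral shifts of $\mathsf W_l(1)$.
For every $n>l$, the modules $\cF_{(1^n)}\mathsf W_l(x)$ and $\cF_{(1^n)}\mathsf W_l(y)$ are isomorphic exactly when $x=y$, or when $X=B$, $l>0$ and $x=-y$ (see \cite{KKOP}).

Let $\Pi$ be the set of finite multisets $\pi=\{\mathsf W_{l_1}(c_1),\dots,\mathsf W_{l_t}(c_t)\}$ of isomorphism classes.
For $n>\max l_i$, let $L_n(\pi)$ be the irreducible module that (F1) attaches to $\pi$.

\begin{lem}\label{lem:simple}
Truncation sends each irreducible object of $\hO^\ell_{(1^{n+1})}$ to an irreducible object of $\hO^\ell_{(1^n)}$ or to zero.
It sends $L_{n+1}(\pi)$ to $L_n(\pi)$ if $n>\max l_i$.
\end{lem}
\pf
By (F1) and (F2), an irreducible module is, up to one-dimensional factors, the image of a composite of normalized $R$-matrices.
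Truncation is exact and monoidal, and it sends each factor to a fundamental module, a one-dimensional module or zero.
So (F2) applies to the truncated composite.
If $n>\max l_i$, the image still contains the highest weight, and so it is $L_n(\pi)$.
\qed\smallskip

Let $\mathsf L(\pi)\in\sB$ be the object defined by the system $(L_n(\pi))_n$.

\begin{thm}\label{thm:simple}
The map $\pi\mapsto\mathsf L(\pi)$ is a bijection from $\Pi$ to the set of isomorphism classes of simple objects of $\sB$.
\end{thm}
\pf
The objects $\mathsf L(\pi)$ are simple and pairwise non-isomorphic, because the $L_n(\pi)$ are so for all large $n$.

Let $\mathsf L\in\sB^\ell$ be simple, and put $L_n=\cF_{(1^n)}\mathsf L$.
Fix $n_0$, and choose $d$ so that $L_{n_0}$ is concentrated in degrees at most $d$.
For large $N$, the module $L=\cF_{(0^N)}\mathsf L$ is irreducible by Theorem~\ref{thm:stable}.
A monomial in the generators induces an operator on the finite-dimensional space $L_{\le d}$, if we discard the output of degree greater than $d$.
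No proper non-zero subspace is stable under all these operators, and finitely many monomials suffice to span them.
Choose $n\ge\max\{n_0,d\}$ so that none of these finitely many monomials, applied to $L_{\le d}$, passes through a degree greater than $n$.

Let $J\subset L_n$ be a submodule, and let $\mathsf J$ be as in Lemma~\ref{lem:window}.
Then $(\bS_{(0^N)}\mathsf J)_{\le d}$ is stable under the operators above, so it is $0$ or $L_{\le d}$.
Hence $J_{\le d}$ is $0$ or $(L_n)_{\le d}$.
It follows that at most one composition factor of $L_n$ is non-zero in degrees at most $d$.
The other factors truncate to zero in rank $n_0$.
By Lemma~\ref{lem:simple}, $L_{n_0}$ is irreducible or zero.

Let $d_0$ be the lowest degree of $\mathsf L$.
For large $n>d_0$, we now have $L_n\cong L_n(\pi)$ with $\sum l_i=d_0$, and $\pi$ is independent of $n$ by Lemma~\ref{lem:simple}.
By Schur's lemma the isomorphisms can be rescaled to be compatible with truncation.
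Thus $\mathsf L\cong\mathsf L(\pi)$.
\qed

\subsection{Fusion construction}
We recall the construction in \cite[Section 6.4]{KLO26}.
The module $\W_{l,\be}(x)$ is irreducible, of level $1$ if $l=0$ and of level $2$ otherwise.
Its lowest degree is $l$, and $x$ is a spectral shift.
The normalized $R$-matrix $\mathcal R_{l_1,l_2}(z)$ on a tensor product of two such modules has coefficients rational in $z$.
It is the identity on the component $\V^\la_\be$ whose partition has parts $l_1,l_2$.
A pair $(\bm l,\bm c)$ is allowed if $c_i/c_j$ is not a pole of $\mathcal R_{l_i,l_j}$ for $i<j$.
Then $\W_\be(\bm l,\bm c)$ is the image of the composite of the $\mathcal R_{l_i,l_j}(c_i/c_j)$.
For $\e=\ue,\ove$, the modules $\W_{l,\e}(x)$ and $\W_\e(\bm l,\bm c)$ are the truncations of these.

Since $p\ge3$, Theorem~\ref{thm:stable} applies in levels at most $4$.
By Theorem~\ref{thm:simple}, we may therefore choose $\mathsf W_l(1)$ so that $\cF_\be\mathsf W_l(x)\cong\W_{l,\be}(x)$ for all $x$.

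\begin{prop}\label{prop:fusion}
In every level and for $\e=\be,\ue,\ove$, we have $\W_\e(\bm l,\bm c)\cong\cF_\e\mathsf L(\pi)$ with $\pi=\{\mathsf W_{l_i}(c_i)\}$.
Every $\pi\in\Pi$ arises from an allowed pair.
\end{prop}
\pf
Each $\mathcal R_{l_i,l_j}(c_i/c_j)$ is a morphism of level at most $4$, so it lifts to $\sB$.
For large $n$, the functor $\cF_{(1^n)}$ sends the component on which it is normalized to the one generated by the highest weight vector.
So the image of the composite of the lifts is sent to a module containing the highest weight, and this module is $L_n(\pi)$ by (F1) and (F2).
Hence the image is $\mathsf L(\pi)$. Applying the exact functor $\cF_\e$ gives the first assertion.

For all but countably many $z$, the map $\mathcal R_{l_i,l_j}(z)$ is defined, and its lift gives the normalized $R$-matrix of $\U_{(1^n)}$.
So the two $R$-matrices have the same coefficients on the components with $\la_1\le n$.
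In particular, each pole of $\mathcal R_{l_i,l_j}$ is a pole for $\U_{(1^n)}$ when $n$ is large.
An ordering of $\pi$ as in (F1), for large $n$, is therefore allowed.
\qed\smallskip

Theorem~\ref{thm:main2} follows from Theorems~\ref{thm:stable} and \ref{thm:simple} and Proposition~\ref{prop:fusion}.

\begin{rem}{\rm
The object $\mathsf L(\pi)$ contains $\mathsf V^\la$, where $\la$ is the partition formed by the positive $l_i$.
So in any level, $\W_\e(\bm l,\bm c)\ne0$ whenever $\la$ is a hook partition for $\e$.
}\end{rem}

\section{Sharpness of the range}\label{sec:sharp}

\subsection{Loop generators}
Let $\e=(0^n)$ or $(1^n)$.
At the node $n$, the Drinfeld presentation provides elements $x^-_j$ $(j\in\mathbb{Z})$ and $h_{\pm1}$, and a series $\psi(z)=\sum_{j\ge0}\psi_jz^j$.
We use the following standard properties \cite{Be,CP98,Da,He}.
A \emph{top vector} is a vector spanning a weight space that lies above all other weights.
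\begin{itemize}
\item[(D1)] Up to non-zero constants, $x_0^-=f_n$, $[h_{\pm1},x^-_j]=x^-_{j\pm1}$, and $[e_n,x^-_j]=\psi_j$ for $j>0$.
The element $h_1$ is a linear combination of monomials in the $e_i$, each containing $e_0$ exactly once.
\item[(D2)] The eigenvalue of $\psi(z)$ on top vectors is multiplicative under tensor products.
A spectral shift by $x$ replaces $z$ by $xz$.
On a finite-dimensional module the eigenvalue is a rational function.
\item[(D3)] If $u$ is a top vector of weight $\ell\La$ in a finite-dimensional $\U_{(1^n)}$-module, then $\dim(\U_{(1^n)}u)_{\ell\La+\de_n}\le\ell$.
\end{itemize}
For (D3), note that this weight space is spanned by the $x_j^-u$.
So it lies in a quotient of a Weyl module of highest weight $\ell$ for the quantum loop algebra of $\mathfrak{sl}_2$, and that module has the character of $(\bk^2)^{\ot\ell}$ \cite{CP01}.

\subsection{Proof of Theorem \ref{thm:main}(3)}
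Assume that $\ell\ge2p$.

\begin{lem}\label{lem:semisimple}
A $\rU_\ue$-module of level $\ell$ with polynomial weights and finite-dimensional graded components belongs to $\cO^\ell_\ue$.
\end{lem}
\pf
Such a module lies in the BGG category.
Its irreducible subquotients are of the form $\V^\la_\ue$, where $\la$ has at most $p\le\ell/2$ rows.
The central element attached to the vector representation acts on $\V^\la_\ue$ by
\[
1+(-1)^\ell\sum_{i=1}^p(q^{a_i}+q^{-a_i}),\qquad a_i=\ell+2\la_i-2i+1 .
\]
Since $a_1>\dots>a_p>0$, this scalar determines $\la$.
An irreducible highest weight module has no self-extensions among weight modules, so the module is semisimple.
\qed

\begin{lem}\label{lem:exotic}
There is an irreducible $Q\in\hO^\ell_\ue$, with a top vector $u$ of weight $\ell\La$, such that the vectors $h_1^jf_pu$ $(j\ge0)$ span a space of dimension greater than $\ell$.
\end{lem}
\pf
Let $P$ be a finite-dimensional $\U_\ue$-module of level $0$ with a top vector of weight $-2\sum_a\de_a$.
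For example, take the fourth ($X=B$) or second ($X=D$) tensor power of a fundamental module of the node $p$.
Its weights satisfy $m_a\ge-2$. Consider
\[
\widetilde Q=\W_{0,\ue}(x_1)\ot\cdots\ot\W_{0,\ue}(x_{\ell+4})\ot P .
\]
Since $\bv^{-4}=q^2$, each $k_{\de_a}$ has the same eigenvalue on the weights $(\ell+4)\La+\mu$ and $\ell\La+\mu+2\sum_b\de_b$.
After rescaling $k_\La$, we may thus regard $\widetilde Q$ as a module of level $\ell$.
It then has polynomial weights and a top vector $u$ of weight $\ell\La$.
By Lemma~\ref{lem:semisimple} it lies in $\hO^\ell_\ue$.
Let $Q$ be its irreducible subquotient containing $u$.

Let $u_0$ be the top vector of $\W_{0,\ue}(1)$. The weight space of $f_pu_0$ is one-dimensional.
By (D1), $x^-_ju_0=a^jx^-_0u_0$ for some $a\ne0$.
As $e_pf_pu_0\ne0$, the eigenvalue of $\psi(z)$ on $u_0$ is a rational function with exactly one pole.
By (D2), for generic $x_i$ the eigenvalue $\Psi(z)=\sum\Psi_jz^j$ on $u$ is rational with at least $\ell+4$ poles.

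Let $d$ be the dimension of the span of the $h_1^jf_pu$ in $Q$.
By (D1), $x^-_{j+1}u=(\gamma h_1+\gamma')x^-_ju$ for constants $\gamma,\gamma'$, and $e_px^-_ju$ is a fixed non-zero multiple of $\Psi_ju$ for $j>0$.
So the $\Psi_j$ $(j>0)$ satisfy a linear recurrence of order at most $d$, and $\Psi$ has at most $d$ poles.
Hence $d\ge\ell+4$.
\qed\smallskip

Suppose that $Q\cong\tr_\ue M$ for some $M\in\hO^\ell_\be$.
By Lemma~\ref{lem:tensor} and the fullness of $\bS_\be$, we have $M=\bS_\be\mathsf M$ for a datum $\mathsf M$ in $\sH$, which need not satisfy any relation.
By Section~\ref{subsec:trunc}, $Q=\bS_\ue\mathsf M$ and $\tr_\ove M=\bS_\ove\mathsf M$, compatibly with the generators.
In both modules the component of degree $0$ is $\mathsf M_0=\bk u$.

Apply Lemma~\ref{lem:window} to the submodule $J=\U_\ove u$ of the finite-dimensional module $\tr_\ove M$.
By (D3), the resulting subobject $\mathsf J$ satisfies $\dim\mathsf J_1\le\ell$.
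On the other hand, by (D1), a monomial of $h_1$ applied to a vector of degree $1$ never passes through a degree greater than $1+r\le3\le m$.
So all the vectors $h_1^jf_pu\in Q$ lie in the weight space $(\bS_\ue\mathsf J)_{\ell\La+\de_p}$, whose dimension is $\dim\mathsf J_1$.
This contradicts Lemma~\ref{lem:exotic}, and completes the proof of Theorem~\ref{thm:main}.
\qed

\end{document}
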